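\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[Independent defect fields and the Frobenius]{Independent defect fields, the
Frobenius, and a characterization of roughly deeply ramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Kuhlmann and Rzepka showed that every algebraic extension of a roughly deeply ramified
field is an independent defect field. We prove the converse for all nontrivially valued
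fields, which settles a conjecture of Kuhlmann. We also characterize, by approximation
properties of the Frobenius, the independent defect fields and the fields all of whose
finite extensions are independent defect fields. This leads to a mixed characteristic
analogue of Kuhlmann's characterization of henselian defectless fields. Further, we
decide the conjecture that the absolute ramification field of an independent defect field
is again such a field: it is true for henselian fields and in rank $1$, and false in rank
$2$. Finally, we show that a field with one Kummer extension of dependent defect has
infinitely many. Except where it is stated, the rank is arbitrary.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the valued fields whose Galois extensions of prime degree have no
dependent defect, and about the extent to which this property determines the class of
roughly deeply ramified fields. The defect is a principal obstacle to local uniformization
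and to the model theory of valued fields in positive residue characteristic. Kuhlmann
\cite{K1} divided the Artin-Schreier defect extensions into dependent and independent
ones, and Kuhlmann and Rzepka \cite{KR} carried this division over to mixed
characteristic. In positive characteristic, dependent defect comes from purely inseparable
extensions. We will identify its source in mixed characteristic, and use this to answer
several questions raised in \cite{KR,K2,K3}.

For a valued field $(K,v)$ we write $vK$, $Kv$ and $\cO_K$ for the value group, residue
field and valuation ring. \textbf{Throughout, $\chara Kv=p>0$}; if $\chara K=p$, then
$vp=\infty$. We fix an extension of $v$ to the algebraic closure $\tilde K$. It determines
the henselization $K^h$ and the absolute ramification field $K^r$. We put
$K':=K(\zeta_p)$, with $\zeta_p$ a primitive $p$-th root of unity, if $\chara K=0$, and
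$K':=K$ otherwise. Note that $K'\subseteq K^r$.

An extension $(L|K,v)$ is \textbf{unibranched} if $v$ has only one extension from $K$ to
$L$, and \textbf{immediate} if $vL=vK$ and $Lv=Kv$. The \textbf{defect} of a finite
unibranched extension is $[L:K]/\bigl((vL:vK)[Lv:Kv]\bigr)$, a power of $p$. The extension
is \textbf{defectless} if this number is $1$, and a \textbf{defect extension} otherwise.
For a Galois defect extension $\cE=(L|K,v)$ of degree $p$ and a generator $\tau$ of its
Galois group, the set
\[
\Sigma_\cE\>:=\>\left\{\left. v\,\frac{\tau f-f}{f}\ \right|\ f\in L\setminus K\right\}
\]
is a final segment of $vK^{>0}$ which does not depend on $\tau$. The defect of $\cE$ is
\textbf{independent} if
\begin{equation}\label{indep}
\Sigma_\cE\>=\>\{\alpha\in vK\mid\alpha>H\}
\end{equation}
for a proper convex subgroup $H$ such that $vK/H$ has no smallest positive element, and
\textbf{dependent} otherwise. The field $(K,v)$ is an \textbf{independent defect field} if
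$(K',v)$ has no Galois extension of degree $p$ with dependent defect.

Following \cite{KR}, we call $(K,v)$ \textbf{roughly deeply ramified}, or an
\textbf{rdr field}, if it satisfies:
\sn
\textbf{(DRvp)} $vp$ is not the smallest positive element of $vK$;
\sn
\textbf{(DRvr)} the Frobenius is surjective on $\cO_{\hat K}/p\cO_{\hat K}$, where $\hat K$
is the completion of $(K,v)$.
\sn
All perfectoid fields and all deeply ramified fields are rdr fields. If $\chara K=0$, let
$(vK)_{vp}$ be the smallest convex subgroup containing $vp$, and write
$v=v_0\circ v_p\circ\bar v$, where $\chara Kv_0=0$ and $v_p$ is of rank $1$ with residue
characteristic $p$. The field $Kv_0v_p$ is the \textbf{central residue field}. If
$\chara K=p$, then $(vK)_{vp}:=vK$ and the central residue field is $Kv$. Our starting
point is the following result. (Numbers in citations of \cite{KR} refer to the version
of November 11, 2022.)

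\begin{theorem}[{\cite[Theorems 1.5 and 1.10]{KR}}]\label{KRthm}
A valued field $(K,v)$ is an rdr field if and only if $(vK)_{vp}$ is $p$-divisible, the
central residue field is perfect, and $(K,v)$ is an independent defect field. Algebraic
extensions of rdr fields are rdr fields.
\end{theorem}

It is asked in \cite[Remark 1.11]{KR} whether the rdr fields are the only fields all of
whose algebraic extensions are independent defect fields. For henselian fields, Kuhlmann
conjectures this in \cite{K3}, where it is Open Problem 16. The model is the theorem of
Rzepka and Szewczyk \cite{RS} that a henselian field is roughly tame if and only if all of
its algebraic extensions are defectless fields. We prove the conjecture, without assuming
that the field is henselian.

\begin{theorem}\label{main}
For a nontrivially valued field $(K,v)$, the following are equivalent:
\sn a) $(K,v)$ is an rdr field,
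\sn b) every algebraic extension of $(K,v)$ is an independent defect field,
\sn c) every separable-algebraic extension of $(K,v)$ is an independent defect field,
\sn d) $(vK)_{vp}$ is $p$-divisible, $Kv$ is perfect, and $(K,v)$ is an independent defect
field.
\end{theorem}

\noindent
The new implications are c)$\Rightarrow$a) and, in mixed characteristic,
d)$\Rightarrow$a). The trivial valuation has to be excluded, since a trivially valued
imperfect field satisfies b) but not a).

Theorem~\ref{KRthm} describes independent defect fields only under hypotheses on the value
group and the residue field. To remove them, we introduce the following notions. For
$a=(a_1,\ldots,a_n)\in(K^\times)^n$, $c\in K^n$ and $b\in K$, set
\[
\varphi_a(c):=\sum_{i=1}^n a_ic_i^p\,,\qquad
D_K(b;a):=\{v(b-\varphi_a(c))\mid c\in K^n\}\subseteq vK\cup\{\infty\}\,.
\]
We call $a$ \textbf{Frobenius independent} if $v\varphi_a(c)=\min_i va_ic_i^p$ for all $c$.
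For such $a$ and $b\neq0$, we call $(b;a)$ a \textbf{gap} of length $n$ if $D_K(b;a)$ has no
largest element and
\begin{equation}\label{gapdef}
D_K(b;a)\><\>vb+\gamma\quad\mbox{ for some $\gamma\in vK$ with $0<\gamma\leq vp$.}
\end{equation}
We write $D_K(b):=D_K(b;1)=\{v(b-c^p)\mid c\in K\}$, and call $b$ a \textbf{simple gap} if
$(b;1)$ is a gap. We say that $(K,v)$ is \textbf{Frobenius maximal} if it has no simple
gap, and \textbf{Frobenius defectless} if it has no gap at all. Both properties are first
order axiomatizable.

\begin{theorem}\label{levels}
1) A valued field $(K,v)$ is an independent defect field if and only if $(K',v)$ is
Frobenius maximal.
\sn
2) The following are equivalent:
\sn a) $(K,v)$ is Frobenius defectless,
\sn b) every finite extension of $(K,v)$ is Frobenius defectless,
\sn c) every finite extension of $(K,v)$ is an independent defect field,
\sn d) every finite separable extension of $(K,v)$ is an independent defect field.
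\end{theorem}

\noindent
In positive characteristic, part 1) restates a known result (\cite{K1},
\cite[Proposition 1.14]{KR}). Theorems~\ref{main} and~\ref{levels} together say when
dependent defect is absent over the field itself, over its finite extensions, and over all
of its algebraic extensions.

A valued field is \textbf{(separable-)algebraically maximal} if it has no proper immediate
(separable-)algebraic extension. It is \textbf{inseparably defectless} if its finite purely
inseparable extensions are defectless, and a henselian field is \textbf{defectless} if all
of its finite extensions are.

\begin{theorem}[{\cite[Theorem 1.2]{K1}}]\label{Kthm}
In characteristic $p$, the henselian defectless fields are precisely the valued fields
which are separable-algebraically maximal and inseparably defectless.
\end{theorem}

\noindent
It is pointed out in \cite{KR} that no full analogue was known in mixed characteristic.
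Algebraic maximality alone does not suffice there, by a recent example of Kuhlmann
\cite{K4}. The missing condition is the absence of gaps:

\begin{theorem}\label{dl}
For a valued field $(K,v)$ of mixed characteristic, the following are equivalent:
\sn a) $(K,v)$ is henselian and defectless,
\sn b) $(K,v)$ is algebraically maximal and Frobenius defectless,
\sn c) $(K,v)$ is algebraically maximal and each of its finite extensions is an
independent defect field.
\end{theorem}

If $(K^r,v)$ is an independent defect field, then so is $(K,v)$, by
\cite[Proposition 1.14]{KR}. The converse is conjectured in the introduction of \cite{KR}.
Its truth turns out to depend on the passage to the henselization.

\begin{theorem}\label{ram}
1) Assume that $(K,v)$ is dense in $(K^h,v)$, as is the case if it is henselian or of rank
$1$. Then $(K,v)$ is an independent defect field if and only if $(K^r,v)$ is one, and this
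holds if and only if $(K,v)$ is Frobenius maximal.
\sn
2) For every $p$, both in characteristic $p$ and in characteristic $0$, there is an
independent defect field $(K,v)$ of rank $2$ with $Kv=\F_p$ such that neither $(K^h,v)$ nor
$(K^r,v)$ is an independent defect field.
\end{theorem}

Kuhlmann showed in \cite[Theorem 1.3]{K2} that a field with one Artin-Schreier extension of
dependent defect has infinitely many, and conjectured the same for Kummer extensions. He
proved this in rank $1$ for extensions with \textbf{super-dependent} defect. These are
generated by a Kummer generator $\eta$ of residue $1$ (a \textbf{$1$-unit}) for which the
set $v(\eta-K):=\{v(\eta-c)\mid c\in K\}$ has an upper bound smaller than $vp/p$. We remove
both restrictions.

\begin{theorem}\label{inf}
Assume that $\chara K=0$, that $\zeta_p\in K$, and that $(K,v)$ has a Galois extension of
degree $p$ with dependent defect. Then for every integer $m\geq1$, it has infinitely many
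Galois extensions $K(\eta)$ of degree $p$ with dependent defect, where $\eta$ is a
$1$-unit with $\eta^p\in K$ and $v(\eta-K)<vp/m$. In particular, it has infinitely many
with super-dependent defect.
\end{theorem}

As expected in \cite[Remark 1.11]{KR}, there is no counterpart of Theorem~\ref{main} with
the roles of the two kinds of defect exchanged:

\begin{corollary}\label{swap}
For every Galois defect extension $(E|K,v)$ of degree $p$ there is a separable-algebraic
extension $L|K$ such that $(E.L|L,v)$ is a Galois extension of degree $p$ with independent
defect.
\end{corollary}

Some of our tools come from earlier work. The study of a valued field through the
decomposition of the valuation on an ultrapower is a method of Anscombe and Kuhlmann
\cite{AK}, Anscombe and Jahnke \cite{AJ}, and Jahnke and Kartas \cite{JK}. Making
$X^p-b$ separable by adding a small linear term is a device from \cite{K1}, and towers of
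extensions of degree $p$ are used to produce defect in \cite{RS}. Our counterexample
modifies an example of Delon \cite{De}, which we combine with a discrete valuation as in
\cite{K4}. The proofs of the results above are in Section~\ref{proofs}.

\section{Preliminaries}
\subsection{Defect extensions of prime degree}
We will use the following facts from \cite{KR}. In mixed characteristic we set
$\lambda:=vp/(p-1)=v(\zeta_p-1)$.
\sn
\textbf{(F1)} A unibranched extension $(K(y)|K,v)$ of prime degree is a defect extension if
and only if $v(y-K)$ has no largest element \cite[Theorem 2.7 and Lemma 2.8]{KR}.
\sn
\textbf{(F2)} Let $\chara K=0$ and $\zeta_p\in K$. Every Galois defect extension $\cE$ of
degree $p$ is generated by a $1$-unit $\eta$ with $\eta^p\in K$, and for every such
generator, $\Sigma_\cE=\lambda-v(\eta-K)$ \cite[Section 3.2 and Theorem 3.5]{KR}.
\sn
\textbf{(F3)} Let $\chara K=p$. Then $(K,v)$ has a Galois extension of degree $p$ with
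dependent defect if and only if it has an immediate purely inseparable extension of degree
$p$ outside its completion \cite[Section 3.3]{KR}.
\sn
\textbf{(F4)} $(K,v)$ is an rdr field if and only if $(K^r,v)$ is one
\cite[Theorem 1.6]{KR}.

\smallskip
The next criterion also appears in \cite{CKR}.

\begin{lemma}\label{half}
A Galois defect extension $\cE$ of degree $p$ has independent defect if and only if for
every $\sigma\in\Sigma_\cE$ there is $\sigma'\in\Sigma_\cE$ with $2\sigma'\leq\sigma$.
\end{lemma}
\begin{proof}
If the defect is independent and $\sigma>H$, choose $\rho$ with $0<\rho+H<\sigma+H$ and
take $\sigma'=\min\{\rho,\sigma-\rho\}$. Conversely, under the stated condition,
$2\alpha\in\Sigma_\cE$ implies $\alpha\in\Sigma_\cE$. Hence
$H=\{\alpha\mid|\alpha|\notin\Sigma_\cE\}$ is a proper convex subgroup satisfying
(\ref{indep}), and $2\sigma'\leq\sigma$ gives $0<\sigma'+H<\sigma+H$.
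\end{proof}

\begin{lemma}\label{trace}
Let $(L|K,v)$ be a Galois extension of degree $p$ which is not unibranched, and let
$y\in L\setminus K$. Then $v(y-c)>\min_{\tau\neq\mathrm{id}}v(\tau y-y)$ for some $c\in K$.
\end{lemma}
\begin{proof}
The $p$ valuations $v\circ\tau$ are distinct, hence incomparable. By weak approximation
\cite[Theorem 3.2.7]{EP} there is $e\in L$ with $v(e-1)>0$ and $v\tau e>0$ for
$\tau\neq\mathrm{id}$. Then $v\Tr e=0$, and $c:=\Tr(ey)/\Tr e$ satisfies
$c-y=\sum_{\tau\neq\mathrm{id}}(\tau e)(\tau y-y)/\Tr e$.
\end{proof}

\subsection{Inseparably defectless fields}
Elements $e_1,\ldots,e_n$ of a valued extension of a field $k$ are \textbf{valuation
independent} over $k$ if they are nonzero and $v\sum c_ie_i=\min vc_ie_i$ for all
$c_i\in k$; they then form a \textbf{valuation basis} of their span. A finite unibranched
extension is defectless if and only if it has a valuation basis. In a space with a finite
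valuation basis, every valuation independent family extends to a valuation basis, and
every subspace has one (see \cite{CuKR}). The following lemma is essentially known (see
\cite{De,K1}); we prove it in the form we need.

\begin{lemma}\label{insep}
Let $(k,v)$ be a valued field of characteristic $p$, and $(\ell,v)$ a finite extension.
\sn
1) $k$ is inseparably defectless if and only if $D_k(b;a)$ has a largest element for every
$b\in k$ and every Frobenius independent tuple $a$.
\sn
2) If $k$ is inseparably defectless, then so is $\ell$.
\sn
3) If $\ell$ is inseparably defectless and $[\ell:k]<p$, then $k$ is inseparably
defectless.
\end{lemma}
\begin{proof}
1): Taking $p$-th roots, the condition says that $v(y-V)$ has a largest element whenever
$y\in k^{1/p}$ and $V\subseteq k^{1/p}$ is a $k$-subspace with a finite valuation basis. If
$k$ is inseparably defectless, extend this basis to a valuation basis of $k(V,y)$. The
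component of $y$ in $V$ is then a best approximation.

Conversely, if $z\in V$ is a best approximation of $y\notin V$, then adding $y-z$ to a
valuation basis of $V$ gives one of $V+ky$. So the condition implies that all finite
dimensional subspaces of $k^{1/p}$ have valuation bases. By means of the Frobenius, the
same holds for $k^{1/p^{n+1}}$ over $k^{1/p^n}$. By induction on $n$, every finite subset
of $k^{1/p^{n+1}}$ lies in the $k$-span of products $e_if_j$, with the $e_i$ valuation
independent over $k^{1/p^n}$ and the $f_j\in k^{1/p^n}$ valuation independent over $k$.
These products are valuation independent over $k$. Thus every finite purely inseparable
extension of $k$ has a valuation basis.
\sn
2), 3): Write $\nu(E|F):=(vE:vF)[Ev:Fv]$. For $F|k$ finite and purely inseparable,
\begin{equation}\label{nu}
\nu(\ell.F|\ell)\,\nu(\ell|k)\>=\>\nu(\ell.F|F)\,\nu(F|k)\,.
\end{equation}
Part 2) is clear if $\ell|k$ is purely inseparable, so let it be separable. Then
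$\ell^{1/p^n}=\ell.k^{1/p^n}$ and $\nu(\ell^{1/p^n}|k^{1/p^n})=\nu(\ell|k)$. For all
sufficiently large finite subextensions $F$ of $k^{1/p^n}|k$, the field $\ell.F$ contains
elements witnessing the ramification index and the residue degree of
$\ell^{1/p^n}|k^{1/p^n}$, so $\nu(\ell.F|F)\geq\nu(\ell|k)$. By (\ref{nu}),
$\nu(\ell.F|\ell)\geq\nu(F|k)=[F:k]$, so $\ell.F|\ell$ is defectless. Every finite purely
inseparable extension of $\ell$ lies in such a field $\ell.F$, which proves 2).

In 3), $\ell|k$ is separable, so $\nu(\ell.F|\ell)=[\ell.F:\ell]=[F:k]$. As
$\nu(\ell.F|F)<p$, equation (\ref{nu}) shows that the defect of $F|k$ is smaller than $p$,
hence equal to $1$.
\end{proof}

\subsection{Ultrapowers}\label{ultra}
We fix a nonprincipal ultrafilter on $\N$ and denote ultrapowers by a star. The valued
field $(K^*,v)$ is an $\aleph_1$-saturated elementary extension of $(K,v)$, and it lies in
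the algebraically closed valued field $(\tilde K)^*$. If $L|K$ is finite, then $L^*|K^*$
has the same degree, ramification index and residue degree.

Every finite separable extension of $K^*$ in $(\tilde K)^*$ is an ultraproduct of separable
extensions of $K$ of the same degree. Indeed, represent a primitive element $y$ and its
minimal polynomial by sequences $(y_m)$ and $(f_m)$. For almost all $m$, the polynomial
$f_m$ is irreducible and separable with root $y_m$, and $K^*(y)$ is the ultraproduct of the
valued fields $K(y_m)$.

\section{Gaps}
\subsection{Some basic properties}
We will repeatedly use the estimate
\begin{equation}\label{frob}
v\Bigl(\bigl(\textstyle\sum_ic_i\bigr)^p-\sum_ic_i^p\Bigr)\>\geq\>vp+p\min_ivc_i\,,
\end{equation}
which holds because all mixed multinomial coefficients are divisible by $p$. A gap $(b;a)$
remains a gap when $b$ and all $a_i$ are divided by the same element. In particular, a gap
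$(b;a_1)$ of length $1$ yields the simple gap $b/a_1$. If $b$ is a simple gap, then
$v(b-c^p)>vb$ for some $c$, and the $1$-unit $u=b/c^p$ is a simple gap with
$D_K(u)=D_K(b)-vb$.

\begin{lemma}\label{shift}
Let $a$ be Frobenius independent, $b\in K^\times$ and $D_K(b;a)<vb+vp$.
\sn
1) If $b'=b-\varphi_a(c)$ and $vb'\geq vb$, then $D_K(b';a)$ and $D_K(b;a)$ have the same
elements $\geq vb$. In particular, if $(b;a)$ is a gap, then so is $(b';a)$.
\sn
2) If $\chara K=0$ and $m\geq1$, then $b'$ can be chosen with $D_K(b';a)<vb'+vp/m$.
\end{lemma}
\begin{proof}
1): The set $M=\{d\in K^n\mid va_id_i^p\geq vb\mbox{ for all }i\}$ is an additive group. By
independence, each of the inequalities $v(b-\varphi_a(d))\geq vb$ and
$v(b'-\varphi_a(d))\geq vb$ is equivalent to $d\in M$. In particular, $c\in M$. For
$d\in M$, estimate (\ref{frob}) shows that $b'-\varphi_a(d)$ and $b-\varphi_a(c+d)$ differ by
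an element of value at least $vb+vp$. Hence they have the same value.
\sn
2): Let $j<m$ be the largest integer such that $D_K(b;a)$ has an element
$\geq vb+j\,vp/m$, and choose $b'$ of such a value.
\end{proof}

\subsection{Gaps and residue fields}
\begin{lemma}\label{res}
Let $v=w\circ\bar v$, where $w$ is nontrivial and $k:=Kw$ has characteristic $p$. Identify
$H:=\bar vk$ with a convex subgroup of $vK$, and denote $w$-residues by bars.
\sn
1) Assume that $\bar a$ is Frobenius independent in $k$ and that $D_k(\bar b;\bar a)$ has no
largest element. Then all preimages $(b;a)$ form a gap in $K$, and the elements $\geq vb$ of
$D_K(b;a)$ lie in $H$.
\sn
2) Assume that $(1;a)$ is a gap of length $n$ in $K$ and that the nonnegative elements of
$D_K(1;a)$ lie in $H$. Then $D_k(1;\bar a')$ has no largest element for some Frobenius
independent tuple $\bar a'$ in $k$ of length at most $n$.
\end{lemma}
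\begin{proof}
1): Divide a nonzero $c\in K^n$ by a component of least $w$-value and pass to residues. This
shows that $a$ is Frobenius independent. If $v(b-\varphi_a(c))\geq vb$, then all
$wc_i\geq0$, and the residue $\bar b-\varphi_{\bar a}(\bar c)$ is nonzero because
$\infty\notin D_k(\bar b;\bar a)$. Hence $D_K(b;a)$ and $D_k(\bar b;\bar a)$ have the same
elements $\geq vb$. Condition (\ref{gapdef}) holds with $\gamma=vp$ if $\chara K=0$, and with
any $\gamma>H$ otherwise.
\sn
2): Let $I=\{i\mid wa_i\in p\,wK\}$. Multiplying by $p$-th powers, we may assume that
$wa_i=0$ for $i\in I$. Then $\bar a':=(\bar a_i)_{i\in I}$ is Frobenius independent. If
$v(1-\varphi_a(c))\geq0$, then $wa_ic_i^p\geq0$ for all $i$, with strict inequality for
$i\notin I$. As $v(1-\varphi_a(c))\in H$, this value equals
$\bar v(1-\sum_{i\in I}\bar a_i\bar c_i^p)$. Conversely, every nonnegative element of
$D_k(1;\bar a')$ is obtained in this way, by lifting the $\bar c_i$ and putting $c_i=0$ for
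$i\notin I$. So the two sets have the same nonnegative elements. In particular,
$I\neq\emptyset$.
\end{proof}

In mixed characteristic, a gap need not be visible in any residue field of $K$ itself. It
becomes visible in the ultrapower.

\begin{proposition}\label{star}
1) If $K$ has a gap of length $n$, then $v$ has a nontrivial coarsening $w$ on $K^*$ such
that $k=K^*w$ has characteristic $p$ and $D_k(1;\bar a)$ has no largest element, for some
Frobenius independent tuple $\bar a$ of length at most $n$.
\sn
2) $K$ is Frobenius defectless if and only if $(K^*w,\bar v)$ is inseparably defectless for
every nontrivial coarsening $w$ of $v$ on $K^*$ with $\chara K^*w=p$.
\end{proposition}
\begin{proof}
1): If $\chara K=p$, we scale the gap to the form $(1;a)$, with $D_K(1;a)<\gamma$. It
remains a gap in $K^*$, with the same bound. Let $H$ be the convex subgroup of $vK^*$
generated by $\gamma$. It is proper, since it does not contain the class of $(m\gamma)_m$.

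If $\chara K=0$, then Lemma~\ref{shift} and scaling give gaps $(1;a^{(m)})$ of length $n$
with $D_K(1;a^{(m)})<vp/m$. By \L o\'s's Theorem they define a gap $(1;a)$ in $K^*$ with
$D_{K^*}(1;a)<vp/m$ for all $m$. Let $H$ be the largest convex subgroup of $vK^*$ not
containing $vp$.

In both cases, part 2) of Lemma~\ref{res} applies to the coarsening associated with $H$.
\sn
2): One implication follows from 1) and part 1) of Lemma~\ref{insep}. If some $K^*w$ is not
inseparably defectless, then $K^*$ has a gap by the first parts of Lemmas~\ref{insep}
and~\ref{res}. Having a gap of a given length is an elementary property, so $K$ has one too.
\end{proof}

\subsection{Dense subfields and tame extensions}
\begin{lemma}\label{dense}
If $(K,v)$ is dense in $(F,v)$, then $K$ is Frobenius maximal if and only if $F$ is.
\end{lemma}
\begin{proof}
Take $b\in F^\times$, a positive $\gamma\in vF=vK$, and $b_0\in K$ with
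$v(b-b_0)\geq vb+\gamma$. Since $K^p$ is dense in $F^p$, the sets $D_F(b)$ and $D_K(b_0)$
have the same image under $\alpha\mapsto\min\{\alpha,vb+\gamma\}$. So $b$ is a simple gap in
$F$ with bound $\gamma$ if and only if $b_0$ is one in $K$. If $b\in K$, we can take $b_0=b$.
\end{proof}

\begin{proposition}\label{tame}
A henselian field $(K,v)$ is Frobenius maximal if and only if $(K^r,v)$ is.
\end{proposition}
\begin{proof}
Take finite extensions $K\subseteq F\subseteq E\subseteq K^r$. Choose $x_i\in E$ whose values
represent the cosets of $vE/vF$, and units $y_j\in E$ whose residues form a basis of $Ev|Fv$,
with $x_1=y_1=1$. As $E|F$ is defectless, the products $x_iy_j$ form a valuation basis
$e_1=1,e_2,\ldots,e_n$. Since $p\nmid(vE:vF)$ and $Ev|Fv$ is separable, the $x_i^p$ and
$y_j^p$ have the same properties. So $e_1^p,\ldots,e_n^p$ is also a valuation basis. For
$b=\sum b_ie_i^p\neq0$ and $c=\sum c_ie_i$, with $b_i,c_i\in F$, we obtain
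\begin{equation}\label{coord}
\min\{v(b-c^p),\,vb+vp\}\>=\>\min\bigl\{\min_iv\bigl((b_i-c_i^p)e_i^p\bigr),\,vb+vp\bigr\}\,.
\end{equation}
Indeed, if $pvc\geq vb$, this follows from (\ref{frob}), and otherwise both sides equal $pvc$.

For gaps in algebraic extensions of $K$, the bound $\gamma$ in (\ref{gapdef}) can always be
chosen in $vK$. If $b\in F$, then $b_1=b$, and the left hand side of (\ref{coord}) is at most
$v(b-c_1^p)$. As $E$ is arbitrary, it follows that $D_F(b)<vb+\gamma$ if and only if
$D_{K^r}(b)<vb+\gamma$, and that in this case the first set is cofinal in the second. Hence
$b\in F$ is a simple gap in $F$ if and only if it is one in $K^r$. With $F=K$, this proves
one implication.

Now let $K$ be Frobenius maximal, and suppose that $b$ is a simple gap in $K^r$, hence in
$E=K(b)$, with $D_E(b)<vb+\gamma$. We use (\ref{coord}) with $F=K$. No $b_i$ is a simple gap,
so we can choose $c_i\in K$ such that $v(b_i-c_i^p)$ is either the largest element of
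$D_K(b_i)$ or at least $vb_i+\gamma$. For $c=\sum c_ie_i$, there is $j$ with
$v(b-c^p)=v((b_j-c_j^p)e_j^p)$. This value is smaller than $vb+\gamma\leq vb_je_j^p+\gamma$, so
$v(b_j-c_j^p)$ is the largest element of $D_K(b_j)$. By (\ref{coord}), $v(b-c^p)$ is then the
largest element of $D_E(b)$, a contradiction.
\end{proof}

\subsection{Gaps and Kummer extensions}
In this section, $\chara K=0$ and $\zeta_p\in K$. Take a $1$-unit $u\in K$ and $\eta$ with
$\eta^p=u$. The factorization $u-c^p=\prod_i(\zeta_p^i\eta-c)$, valid up to sign, shows that
for $c\in K$,
\begin{equation}\label{kum}
v(\eta-c)<\lambda\ \Longleftrightarrow\ v(u-c^p)<p\lambda\,,\quad\mbox{ and then }
v(u-c^p)=pv(\eta-c)\,.
\end{equation}

\begin{proposition}\label{kummer}
1) If the $1$-unit $u=\eta^p$ is a simple gap, then $(K(\eta)|K,v)$ is a Galois extension of
degree $p$ with dependent defect, and $pv(\eta-K)=D_K(u)$.
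\sn
2) If $(K,v)$ has a Galois extension of degree $p$ with dependent defect, then it has a simple
gap.
\end{proposition}
\begin{proof}
1): As $D_K(u)<vp<p\lambda$, (\ref{kum}) gives $pv(\eta-K)=D_K(u)$. So $v(\eta-K)$ has no
largest element and lies below $vp/p<\lambda$. Hence $\eta\notin K$, and
$\cE=(K(\eta)|K,v)$ is Galois of degree $p$. Since $v(\tau\eta-\eta)=\lambda$ for
$\tau\neq\mathrm{id}$, it is unibranched by Lemma~\ref{trace}. By (F1) it is a defect
extension. By (F2), $\lambda\in\Sigma_\cE$ and $\Sigma_\cE>\lambda-vp/p=\lambda/p$. Repeated
use of the condition in Lemma~\ref{half} would produce an element of $\Sigma_\cE$ below
$\lambda/p$. So the defect is dependent.
\sn
2): Let $\cE=(K(\eta)|K,v)$ be such an extension, with $\eta$ as in (F2). By
Lemma~\ref{half} there is $\sigma\in\Sigma_\cE$ with $\sigma/2<\Sigma_\cE$. As $\Sigma_\cE$
contains $\lambda$ and has no smallest element, we may assume that $\sigma<\lambda$. Then
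$\alpha:=\lambda-\sigma>0$ equals $v(\eta-c)$ for a $1$-unit $c\in K$. Replacing $\eta$ by
$\eta/c$, we may assume that $v(\eta-1)=\alpha$. Set $u:=\eta^p$ and $x:=u-1$. We have
$v(\eta-K)<\lambda$ and $v(\eta-K)<\alpha+\sigma/2$. So (\ref{kum}) yields $vx=p\alpha$ and
\[
D_K(u)\>=\>pv(\eta-K)\><\>p\alpha+\frac p2\,\sigma\>\leq\>p\alpha+(p-1)\sigma\>=\>\alpha+vp\,.
\]
The elements $\geq p\alpha$ of $D_K(u)$ are the values $v(u-(1+d)^p)$ with $vd\geq\alpha$,
and those of $D_K(x)$ are the values $v(x-d^p)$ with $vd\geq\alpha$. For such $d$,
\[
v\bigl((x-d^p)-(u-(1+d)^p)\bigr)\>=\>v\sum_{i=1}^{p-1}\binom pi d^i\>\geq\>\alpha+vp\,,
\]
so the two values agree. Therefore $D_K(x)$ has no largest element and
$D_K(x)<\alpha+vp<vx+vp$. Thus $x$ is a simple gap.
\end{proof}

\section{Independent defect fields, rdr fields and defectless fields}\label{proofs}
\subsection{Proof of Theorem~\ref{levels}}\mbox{ }\sn
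1): In mixed characteristic, apply Proposition~\ref{kummer} to $K'$, recalling that every
simple gap can be turned into a $1$-unit. If $\chara K=p$, then $D_K(b)=pv(b^{1/p}-K)$. By
(F1), $b$ is a simple gap if and only if $K(b^{1/p})$ is an immediate extension of degree $p$
outside the completion. So the assertion is (F3).
\sn
2): a)$\Rightarrow$b): Suppose that a finite extension $L$ of $K$ has a gap. By
Proposition~\ref{star}, there is a nontrivial coarsening $w$ on $L^*$ such that $L^*w$ has
characteristic $p$ and is not inseparably defectless. As $L^*|K^*$ is finite, $w$ is
nontrivial on $K^*$ and $L^*w|K^*w$ is finite. By part 2) of Lemma~\ref{insep}, $K^*w$ is not
inseparably defectless. So $K$ has a gap by Proposition~\ref{star}.
\sn
b)$\Rightarrow$c): If $L|K$ is finite, then so is $L'|K$, and part 1) applies.
\sn
c)$\Rightarrow$d): This is trivial.
\sn
d)$\Rightarrow$a): Suppose that $K$ has a gap. By Proposition~\ref{star}, choose $w$ on $K^*$
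such that $K^*w$ is not inseparably defectless, and extend $w$ to a coarsening of $v$ on
$(\tilde K)^*$. Set $E_0:=(K')^*$ and $k_0:=E_0w$. Since $[k_0:K^*w]\leq[K':K]<p$, part 3) of
Lemma~\ref{insep} shows that $k_0$ is not inseparably defectless. As the defect is
multiplicative, there is a tower of extensions $k_{i+1}=k_i(\bar b_i^{1/p})$ of degree $p$,
$0\leq i\leq r$, whose last step is a defect extension. By (F1), $D_{k_r}(\bar b_r)$ has no
largest element.

We lift the first $r$ steps. Fix a nonzero $z\in K^*$ with $wz>0$. Given $E_i$ with
$E_iw=k_i$, let $b_i\in E_i$ be a preimage of $\bar b_i$, and obtain $E_{i+1}$ by adjoining a
root of $X^p+zX-b_i$. The residue of this root is $\bar b_i^{1/p}$. So $E_{i+1}|E_i$ has
degree $p$, it is separable, and $E_{i+1}w=k_{i+1}$. By part 1) of Lemma~\ref{res}, $E_r$ has a
simple gap. By Section~\ref{ultra} and \L o\'s's Theorem, some finite separable extension $L$
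of $K$ with $L'=L$ has a simple gap. By part 1), $L$ is not an independent defect field.
\qed

\subsection{Proof of Theorem~\ref{main}}\mbox{ }\sn
For nonzero $x,y$ we write $x\sim y$ if $v(x-y)>vx$; this is an equivalence relation. We call
$x\in K^\times$ \textbf{reduced} in $K$ if it is not equivalent to a $p$-th power in $K$. This
means that $vx$ is the largest element of $D_K(x)$. It happens precisely if $vx\notin pvK$, or
if $vx=pvd$ for some $d\in K$ and the residue of $x/d^p$ is not a $p$-th power in $Kv$.

\begin{lemma}\label{reduced}
If a nontrivially valued Frobenius maximal field $(K,v)$ does not satisfy (DRvr), then it
contains a reduced element $x$ with $0\leq vx<vp$.
\end{lemma}
\begin{proof}
By \cite[Lemma 4.1 and Theorem 1.2]{KR}, (DRvr) is equivalent to the surjectivity of the
Frobenius on $\cO_K/p\cO_K$ if $\chara K=0$, and to the density of $K^p$ in $K$ if
$\chara K=p$. In both cases we obtain $b\in\cO_K$ and $\gamma\in vK$ with $0<\gamma\leq vp$ and
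$D_K(b)<\gamma$. As $b$ is not a simple gap, $D_K(b)$ has a largest element
$v(b-c^p)\geq vb$. By Lemma~\ref{shift}, $x:=b-c^p$ is reduced.
\end{proof}

We now turn a reduced element into a simple gap. We improve its approximation by $p$-th powers
infinitely often, each time by so little that the total gain stays bounded.

\begin{proposition}\label{tower}
Assume that $vK$ is nontrivial and divisible by some prime $q$, and that $x$ is reduced in $K$
with $0\leq vx<vp$. Then there is a tower $K=L_0\subset L_1\subset\ldots$ of separable
extensions of degree $p$ such that $x$ is a simple gap in $L=\bigcup_nL_n$.
\end{proposition}
\begin{proof}
If $vx>0$, set $\varepsilon:=vx$. Otherwise take any $\varepsilon\in vK$ with
$0<\varepsilon\leq vp$. We construct $L_n$ and $c_n\in L_n$, starting with $c_0=0$, such that
$x_n:=x-c_n^p$ is reduced in $L_n$, the values $vx_n$ increase strictly, and
\[
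vx_n\in\Q\varepsilon\,,\qquad vx\>\leq\>vx_n\><\>vx+\varepsilon\,.
\]
Assume that $L_n$ and $c_n$ are given. Since $\Z[1/q]\varepsilon\subseteq vK$ is dense in
$\Q\varepsilon$, there is $z\in K^\times$ with $vz\in\Q\varepsilon$ and
\begin{equation}\label{choice}
vx_n\><\>vz+\frac{vx_n}p\><\>vx+\varepsilon\,.
\end{equation}
Let $\vartheta$ be a root of $X^p+zX-x_n$, and set $L_{n+1}:=L_n(\vartheta)$. This is a
separable extension. By the first inequality in (\ref{choice}), the Newton polygon has a single
slope. So $v\vartheta=vx_n/p$ and $\vartheta^p\sim x_n$. As $x_n$ is reduced, either
$v\vartheta$ has order $p$ modulo $vL_n$, or the residue of some unit $\vartheta/d$, $d\in L_n$,
has degree $p$ over $L_nv$. In both cases, $1,\vartheta,\ldots,\vartheta^{p-1}$ is a valuation
basis of $L_{n+1}|L_n$.

For $y=\sum_{i<p}y_i\vartheta^i\neq0$ with $y_i\in L_n$, estimate (\ref{frob}) and
$\vartheta^p\sim x_n$ give
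\[
y^p\>\sim\>\sum_{i<p}y_i^px_n^i\>\in\>L_n\,.
\]
On the other hand, $z\vartheta$ is not equivalent to an element of $L_n$, because $1$ and
$\vartheta$ are valuation independent. Hence $z\vartheta=x_n-\vartheta^p$ is reduced in
$L_{n+1}$. Set $c_{n+1}:=c_n+\vartheta$. Since $c_n^p$ and $\vartheta^p$ have values $\geq vx$,
it follows from (\ref{frob}) and (\ref{choice}) that
\[
v(x_{n+1}-z\vartheta)\>\geq\>vx+vp\>\geq\>vx+\varepsilon\>>\>vz\vartheta\,.
\]
So $x_{n+1}\sim z\vartheta$ is reduced in $L_{n+1}$ and has value $vz+vx_n/p$. This completes
the construction.

The value $vx_n$ is the largest element of $D_{L_n}(x)$. Indeed, if $c\in L_n$ and
$v(x-c^p)>vx_n$, then $vc^p\geq vx$, and (\ref{frob}) yields $v(x_n-(c-c_n)^p)>vx_n$, although
$x_n$ is reduced. Consequently, the strictly increasing sequence $(vx_n)$ is cofinal in
$D_L(x)$. So this set has no largest element and lies below $vx+\varepsilon$.
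\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
The implications a)$\Rightarrow$b) and a)$\Rightarrow$d) follow from Theorem~\ref{KRthm}, as a
residue field of a perfect field is perfect. The implication b)$\Rightarrow$c) is trivial.
\sn
c)$\Rightarrow$a): Suppose that $K$ is not an rdr field. By (F4), neither is $K^r$. Its value
group is divisible by every prime $q\neq p$, so (DRvp) holds and (DRvr) must fail. If $K^r$
has a simple gap, set $L:=K^r$. Otherwise, Lemma~\ref{reduced} and Proposition~\ref{tower} give
a separable-algebraic extension $L$ of $K^r$ with a simple gap. In both cases $L|K$ is
separable and $L'=L$. By part 1) of Theorem~\ref{levels}, $L$ is not an independent defect
field.
\sn
d)$\Rightarrow$a): By Theorem~\ref{levels}, $K'$ is Frobenius maximal. Since $[K':K]<p$, the
group $(vK')_{vp}$ is $p$-divisible, and $K'v$ is perfect. So $K'$ satisfies (DRvp) and has no
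reduced element $x$ with $0\leq vx<vp$. By Lemma~\ref{reduced}, $K'$ is an rdr field. As $K$
and $K'$ have the same absolute ramification field, (F4) shows that $K$ is an rdr field.
\qed

\subsection{Proof of Theorem~\ref{dl}}\mbox{ }\sn
Assertions b) and c) are equivalent by Theorem~\ref{levels}. A henselian defectless field is
algebraically maximal, and none of its finite extensions has a defect extension. So a)
implies c).

Assume b). Then $K^*$ is algebraically maximal. Indeed, by Section~\ref{ultra}, a proper finite
immediate extension of $K^*$ would be an ultraproduct of proper finite extensions of $K$, and
almost all of them would be immediate by \L o\'s's Theorem. In particular, $K$ and $K^*$ are
henselian. Write $v=v_0\circ v_p\circ\bar v$ on $K^*$, and set $w:=v_0\circ v_p$ and $k:=K^*w$.
All three components are henselian, and we show that they are defectless.

The field $(K^*,v_0)$ is defectless because its residue characteristic is $0$. Since $K^*$ is
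$\aleph_1$-saturated, $(K^*v_0,v_p)$ is a maximal field by \cite[Theorem 1.13]{AK}, and hence
defectless.

By Proposition~\ref{star}, $(k,\bar v)$ is inseparably defectless. Suppose that it has a proper
immediate separable-algebraic extension $(k(\bar y),\bar v)$. Lifting the minimal polynomial of
$\bar y$, we obtain an extension $(K^*(y)|K^*,w)$ of degree $[k(\bar y):k]$ with residue field
$k(\bar y)$. Its value group is therefore $wK^*$. With the valuation $w\circ\bar v$, it is a
proper immediate extension of $(K^*,v)$, a contradiction. So $(k,\bar v)$ is defectless by
Theorem~\ref{Kthm}.

For a finite extension of $K^*$, the ramification index of $v$ is the product of those of the
three components. Applying their defectlessness successively, we see that $(K^*,v)$ is
defectless. Since a finite extension $L|K$ has the same degree, ramification index and residue
degree as $L^*|K^*$, also $(K,v)$ is defectless.
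\qed

\subsection{Proof of Theorem~\ref{ram}}\mbox{ }\sn
1): As $K$ is dense in $K^h$, the field $K'$ is dense in $K'.K^h=(K')^h$. Both $K^h$ and
$(K')^h$ have the absolute ramification field $K^r$. By Lemma~\ref{dense} and
Proposition~\ref{tame}, if one of the fields $K$, $K^h$, $K^r$, $(K')^h$, $K'$ is Frobenius
maximal, then all are. Now apply part 1) of Theorem~\ref{levels} to $K$ and to $K^r=(K^r)'$.
\sn
2): Let $\bar v$ be the $t$-adic valuation on $\F_p((t))$. Choose $x\in\F_p((t))$ transcendental
over $\F_p(t)$, and set
\[
y:=\sum_{i\geq0}t^{p^i}\,,\qquad s:=x^p+ty^p\,,\qquad k:=\F_p(t,s)\,.
\]
This is the construction of Delon's example (see \cite{K4}), except that our $y$ is algebraic
over $\F_p(t)$: it satisfies $y-y^p=t$. A comparison of pole orders at infinity shows that
$y\notin\F_p(t)$. The elements $t,s$ are algebraically independent over $\F_p$, so $\F_p(t)$ is
relatively algebraically closed in $k$. Hence $y^p=y-t\notin k$.

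We claim that $D_k(b)$ has a largest element for every $b\in k$. If $b=R(t,s)$ is a $p$-th power
in $\F_p((t))$, then differentiation with respect to $t$ gives
\[
0\>=\>\frac{\partial R}{\partial t}(t,s)+y^p\,\frac{\partial R}{\partial s}(t,s)\,.
\]
As $y^p\notin k$, both partial derivatives vanish. So $b\in k^p$ and $\infty\in D_k(b)$. For all
other $b$, the set $D_k(b)\subseteq\Z$ is bounded from above, because $\F_p((t))^p$ is closed in
$\F_p((t))$. This proves the claim.

Let $(K,w)$ be a discretely valued field of rank $1$ with residue field $k$ and with $K'=K$. In
characteristic $p$ we can take a Laurent series field over $k$. In characteristic $0$ we can
adjoin $\zeta_p$ to the quotient field of a Cohen ring of $k$. Set $v:=w\circ\bar v$. It has rank
$2$ and residue field $\F_p$.

Suppose that $b$ is a simple gap in $K$. The image of $D_K(b)$ in $wK\simeq\Z$ is bounded from
above. By Lemma~\ref{shift} we may thus assume that $wb$ is its largest element. Then part 2) of
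Lemma~\ref{res} applies to the gap $(1;1/b)$ and contradicts our claim. So $K$ is Frobenius
maximal, and therefore an independent defect field.

The residue field $K^hw$ is the henselization $k^h$ of $(k,\bar v)$, which we take inside
$\F_p((t))$. It contains $y$ by Hensel's Lemma, and hence also $x^p=s-ty^p$. The element $x$ is
purely inseparable of degree $p$ over $k(y)=\F_p(y,x^p)$, while $k^h|k(y)$ is separable. So
$x\notin k^h$. As $k^h$ is dense in $\F_p((t))$, the set $D_{k^h}(x^p)=p\bar v(x-k^h)$ has no
largest element. By part 1) of Lemma~\ref{res}, $K^h$ has a simple gap, and by
Proposition~\ref{tame} so has $K^r$. By Theorem~\ref{levels}, neither is an independent defect
field.
\qed

\subsection{Proof of Theorem~\ref{inf} and Corollary~\ref{swap}}\mbox{ }\sn
{\it Proof of Theorem~\ref{inf}.}
By Proposition~\ref{kummer}, $K$ has a simple gap. Part 1) of Proposition~\ref{star} yields
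$k=K^*w$ and $\bar b\in k$ such that $D_k(\bar b)$ has no largest element. In particular,
$\bar b\notin k^p$, so $k$ is infinite. Given $N$, take distinct $\bar e_1,\ldots,\bar e_N\in k$
and preimages $b_j\in K^*$ of $\bar b+\bar e_j^p$. We have $D_k(\bar b+\bar e_j^p)=D_k(\bar b)$.
So by part 1) of Lemma~\ref{res}, each $b_j$ is a simple gap with $D_{K^*}(b_j)<vb_j+vp/m$.

Suppose that $b_j=c^pb_l^i$ with $c\in K^*$ and $1\leq i<p$. Then $wc=0$ and
$\bar b+\bar e_j^p=\bar c^p(\bar b+\bar e_l^p)^i$. Since $1,\bar b,\ldots,\bar b^{p-1}$ are
linearly independent over $k^p$, this forces $i=1$, $\bar c=1$ and $j=l$.

These properties of $b_1,\ldots,b_N$ are elementary, so $K$ also contains $N$ elements having
them. After division by $p$-th powers they are $1$-units. By Kummer theory, their $p$-th roots
generate $N$ distinct extensions, and these have the required properties by
Proposition~\ref{kummer}. For $m>p$, their defect is super-dependent.
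\qed

\medskip\noindent
{\it Proof of Corollary~\ref{swap}.}
By \cite[Proposition 2.13]{KR}, $E.K^r|K^r$ is again a defect extension of degree $p$, so we may
assume that $K=K^r$. By Zorn's Lemma, choose a separable-algebraic extension $L|K$ which is
maximal such that $E.L|L$ is immediate of degree $p$. This property persists under finite
defectless extensions of $L$ by \cite[Lemma 2.4]{KR}. So $L$ has no proper finite separable
defectless extension.

If $x$ were reduced in $L$, then a root of $X^p+zX-x$ with $z\neq0$ of large value would generate
such an extension, as in the proof of Proposition~\ref{tower}. Hence $vL$ is $p$-divisible and
$Lv$ is perfect. As $K^r\subseteq L$, it follows that $vL$ is divisible and $Lv$ is algebraically
closed. Thus all algebraic extensions of $L$ are immediate. By maximality, every proper
separable-algebraic extension of $L$ contains $E$. So $E.L$ is the only Galois extension of $L$ of
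degree $p$. Its defect is independent, by Theorem~\ref{inf} in mixed characteristic and by
\cite[Theorem 1.3]{K2} in characteristic $p$.
\qed

\begin{thebibliography}{CuKR}
\bibitem[AJ]{AJ} S.~Anscombe, F.~Jahnke: \emph{Characterizing NIP henselian fields},
arXiv:1911.00309.
\bibitem[AK]{AK} S.~Anscombe, F.-V.~Kuhlmann: \emph{Notes on extremal and tame valued fields},
J. Symb. Logic \textbf{81} (2016), 400--416.
\bibitem[CuKR]{CuKR} P.~Cubides Kovacsics, F.-V.~Kuhlmann, A.~Rzepka: \emph{On valuation
independence and defectless extensions of valued fields}, J. Algebra \textbf{555} (2020), 69--95.
\bibitem[CKR]{CKR} S.~D.~Cutkosky, F.-V.~Kuhlmann, A.~Rzepka: \emph{On the computation of
K\"ahler differentials and characterizations of Galois extensions with independent defect},
arXiv:2305.10022.
\bibitem[De]{De} F.~Delon: \emph{Quelques propri\'et\'es des corps valu\'es en th\'eorie des
mod\`eles}, Th\`ese, Paris VII, 1981.
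\bibitem[EP]{EP} A.~J.~Engler, A.~Prestel: \emph{Valued fields}, Springer, Berlin, 2005.
\bibitem[JK]{JK} F.~Jahnke, K.~Kartas: \emph{Beyond the Fontaine-Wintenberger theorem},
arXiv:2304.05881.
\bibitem[K1]{K1} F.-V.~Kuhlmann: \emph{A classification of Artin-Schreier defect extensions and
characterizations of defectless fields}, Illinois J. Math. \textbf{54} (2010), 397--448;
correction and notes, arXiv:1812.01836.
\bibitem[K2]{K2} F.-V.~Kuhlmann: \emph{Valued fields with finitely many defect extensions of prime
degree}, arXiv:2101.04707.
\bibitem[K3]{K3} F.-V.~Kuhlmann: \emph{Model theory of tame valued fields and beyond: recent
developments and open questions}, arXiv:2512.06386.
\bibitem[K4]{K4} F.-V.~Kuhlmann: \emph{On algebraically maximal valued fields that are not
defectless}, arXiv:2601.04872.
\bibitem[KR]{KR} F.-V.~Kuhlmann, A.~Rzepka: \emph{The valuation theory of deeply ramified fields
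and its connection with defect extensions}, Trans. Amer. Math. Soc. \textbf{376} (2023),
2693--2738; arXiv:1811.04396.
\bibitem[RS]{RS} A.~Rzepka, P.~Szewczyk: \emph{Defect extensions and a characterization of tame
fields}, arXiv:2209.03308.
\end{thebibliography}
\end{document}
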